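# Mueller-Navelet jets with resummed vertices: next-to-leading BFKL with the complete leading-order DGLAP limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Next-to-leading BFKL predictions for Mueller-Navelet jets have so far included collinear improvement in the Green's function only. We extend it to the jet vertices. The resulting cross section has next-to-leading BFKL accuracy for every azimuthal harmonic. It also contains all the leading DGLAP logarithms of the ratio $k_1/k_2$ of the jet transverse momenta, with quarks, running coupling and exact longitudinal kinematics. It removes a spurious term $\alpha_s^4\ln^3(k_1/k_2)$ from the usual predictions, and it gives the leading collinear part of the next-to-next-to-leading BFKL series in closed form.

## 1. Introduction

When two jets are produced with a large rapidity separation $Y$, powers of $\alpha_sY$ must be summed by the Balitsky-Fadin-Kuraev-Lipatov (BFKL) equation [1]. This is the basis of the test of high energy QCD proposed by Mueller and Navelet [2]. Both the kernel [3] and the jet vertices [4,5] are known at next-to-leading logarithmic (NLL) accuracy.

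Ducloué, Szymanowski and Wallon [6] compared the full NLL prediction with LHC data. They found that $\langle\cos2\varphi\rangle/\langle\cos\varphi\rangle$ is stable, whereas $\langle\cos n\varphi\rangle$ receives large vertex corrections and depends strongly on the scales. Collinear improvement of the Green's function [7,8] changed little. At natural scales the vertex corrections can even make the cross section negative [5]. Later studies introduced BLM scale setting [9], matching to fixed order [10], Sudakov resummation [11,12] and threshold resummation [13]. To our knowledge, the collinear poles of the jet vertex have not been resummed. This possibility was set aside in ref. [14] on the ground that the vertex has no such poles, but that is true only at leading order.

Here we carry out this resummation. The closest earlier work is that of Colferai, Li and Staśto [15], who improved the virtual photon impact factors by matching them to the collinear limit. We borrow that strategy, together with the $\omega$-shift and the matrix treatment of quarks and gluons of refs. [7,16]. A jet vertex differs from a photon impact factor in two ways: it contains evolving parton distributions (PDFs), and it acts as a $2\to2$ scattering in one collinear limit and as an initial state splitting in the other.

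Our main result is eq. (4.6). We take NLL BFKL factorization and leading-order collinear factorization as inputs, and our statements of accuracy hold order by order in $\alpha_s$.

## 2. Basic formulas

We consider inclusive jet pairs with transverse momenta $k_{1,2}$ and longitudinal fractions $x_{1,2}$. The angle $\varphi$ vanishes for back-to-back jets. We define

$$
t_i=\ln k_i^2,\qquad \rho=t_1-t_2,\qquad Y=\ln\frac{x_1x_2s}{k_1k_2},\qquad \eta=Y-\frac\rho2=\ln\frac{x_1x_2s}{k_1^2}.
$$

The coupling $\bar\alpha=\alpha_sN_c/\pi$ obeys $d\bar\alpha/dt=-b\bar\alpha^2+\dots$, with $b=\frac{11}{12}-\frac{n_f}{6N_c}$. We write

$$
\frac{d\sigma}{dx_1dx_2dt_1dt_2d\varphi}=\sigma_0\frac{\alpha_s(k_1)\alpha_s(k_2)}{2\pi\,k_1k_2}\Big[F_0+2\sum_{n\ge1}F_n\cos n\varphi\Big],\qquad \sigma_0=\frac{4\pi N_c^2}{N_c^2-1},\tag{2.1}
$$

so that $\langle\cos n\varphi\rangle=F_n/F_0$.

A kernel depending on $\tau=t-t'$ and its Mellin transform are denoted by the same letter:

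$$
\kappa(\tau)=\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{d\gamma}{2\pi i}\,e^{(\gamma-\frac12)\tau}\kappa(\gamma).\tag{2.2}
$$

Thus $1/\gamma^p$ corresponds to $\theta(\tau)e^{-\tau/2}\tau^{p-1}/(p-1)!$. The transposition $t\leftrightarrow t'$, denoted by $T$, acts as $\gamma\to1-\gamma$.

Let $r$ be the row vector in flavour space with components $r_g=1$ and $r_q=r_{\bar q}=C_F/N_c$. The effective PDF is $f=\sum_a r_af_a$, and $f_i=f(x_i,t_i)$. In operator form, the NLL result is

$$
F_n^{\rm NLL}=\langle t_1|\mathcal V_1\,e^{Y\mathcal K}\,\mathcal V_2^T|t_2\rangle,\qquad
\mathcal K=\tilde\alpha\chi_0+\tilde\alpha^2\chi_1,\qquad \mathcal V=f+\bar\alpha v,\tag{2.3}
$$

where $\tilde\alpha=\sqrt{\bar\alpha(t)\bar\alpha(t')}$ and

$$
\chi_0=2\Psi(1)-\Psi\big(\gamma+\tfrac n2\big)-\Psi\big(1-\gamma+\tfrac n2\big),\qquad
\chi_1=\bar\chi+\tfrac b2\chi_0\big(\tfrac{10}3-\chi_0\big).\tag{2.4}
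$$

The function $\bar\chi$ is given in eq. (23) of ref. [5], with $\gamma=\frac12+i\nu$. The vertex correction $v$ is evaluated with $\mu_R$, $\mu_F$ and $\sqrt{s_0}$ equal to the transverse momentum of its jet. For small cone jets, $\bar\alpha v/f=\alpha_sc_1^{(1)}/c_1$ in the notation of eqs. (34)–(40) of ref. [5], whose variable $\gamma$ is our $\gamma-1$.

We also need the matrix of leading-order splitting functions,

$$
\mathcal P(\omega)=\frac1{2N_c}\int_0^1dz\,z^\omega P(z)=\frac{u\,r}{\omega}+A(\omega).\tag{2.5}
$$

Here $u$ is the unit column vector in the gluon direction, so that $ru=1$. The matrix $A$ is analytic for ${\rm Re}\,\omega>-1$, and

$$
a_0\equiv rA(0)u=-\frac{11}{12}-\frac{n_f}{6N_c^3},\qquad
a_1\equiv rA'(0)u=\frac{67}{36}-\frac{\pi^2}6-\frac{13\,n_fC_F}{36N_c^2}.\tag{2.6}
$$

## 3. Results: strongly asymmetric configuration

We first take $k_1\gg k_2$ at fixed $x_1$, $x_2$ and $\eta$. We do not assume that $\eta$ is large.

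**Leading collinear logarithms.** In this limit jet 1 comes from the scattering of a parton $a$ of the first proton on a parton $c$ of the second. Let the jet carry a fraction $\zeta=1-\bar\zeta$ of the momentum of $a$. Then $\hat s=k_1^2/(\zeta\bar\zeta)$, and $c$ has momentum fraction $z=x_2e^{-\eta}/\bar\zeta$.

Write the Born cross section, summed over the observed parton, as $d\hat\sigma_{ac}/d\zeta=\sigma_0\alpha_s^2h_{ac}(\zeta)/k_1^2$. Since $dz/z=dt_1$ at fixed $\zeta$ and $x_1$,

$$
\frac{d\sigma}{dx_1dt_1}=\frac{\sigma_0\alpha_s^2(k_1)}{k_1^2}\sum_{a,c}\int_{x_1}^1\frac{d\zeta}\zeta\,f_a\Big(\frac{x_1}\zeta,t_1\Big)\,h_{ac}(\zeta)\,zf_c(z,t_1).\tag{3.1}
$$

The functions $h_{ac}$ follow from the standard matrix elements [17]. All of them behave as $r_ar_c/\bar\zeta$ for $\zeta\to1$. We will need two of them explicitly:

$$
\begin{aligned}
h_{gg}&=\frac{(1-\zeta\bar\zeta)^3}{\zeta\bar\zeta}+\frac{n_f}{2N_c}(\zeta^2+\bar\zeta^2)\Big(\frac{C_F}{N_c}-\zeta\bar\zeta\Big),\\
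h_{qg}&=\frac{C_F}{2N_c^2}\,\frac{1+\zeta^2}{\bar\zeta}\,(N_c\zeta+C_F\bar\zeta^2)+(\zeta\leftrightarrow\bar\zeta).
\end{aligned}\tag{3.2}
$$

Jet 2 is the rung of transverse momentum $k_2$ in the ordered ladder which produces $c$. We describe it by the jet calculus rule for perturbative fracture functions [18]. The softer rungs build a PDF at the scale $t_2$. A parton $a'$ then gives a fraction $\zeta'$ of its momentum to the jet and the rest to a parton $d$. The harder rungs evolve $d$ into $c$. Per unit $x_2$ and $t_2$, we must therefore replace

$$
zf_c(z,t_1)\ \to\ \bar\alpha(t_2)\sum_{a',d}\int_{x_2}^1\frac{d\zeta'}{\zeta'}f_{a'}\Big(\frac{x_2}{\zeta'},t_2\Big)\frac{P_{da'}(\bar\zeta')}{2N_c}\;yE_{cd}(y),\qquad y=\frac{\zeta'e^{-\eta}}{\bar\zeta\bar\zeta'}.\tag{3.3}
$$

The evolution kernel is $yE(y)=\int\frac{d\omega}{2\pi i}\,y^{-\omega}e^{\xi\mathcal P(\omega)}$, where $\xi=\xi(t_1,t_2)=\int_{t_2}^{t_1}\bar\alpha\,dt$. The integrals over $\zeta$ and $\zeta'$ now factorize, and we obtain

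$$
F_0\simeq\bar\alpha(t_1)\,e^{-\rho/2}\,\Phi,\qquad
\Phi=\int\frac{d\omega}{2\pi i}\,e^{\omega\eta}\,H_1(\omega)\,e^{\xi\mathcal P(\omega)}S_2(\omega).\tag{3.4}
$$

A subscript $i$ means evaluation at $(x_i,t_i)$. The row vector $H$ and the column vector $S$ are

$$
\begin{aligned}
H_c&=\sum_a\int_x^1\frac{d\zeta}\zeta\,f_a\Big(\frac x\zeta,t\Big)\,h_{ac}(\zeta)\,\bar\zeta^{\,\omega},\\
S_d&=\sum_a\int_x^1\frac{d\zeta}\zeta\,f_a\Big(\frac x\zeta,t\Big)\frac{P_{da}(\bar\zeta)}{2N_c}\Big(\frac{\bar\zeta}\zeta\Big)^{\omega}.
\end{aligned}\tag{3.5}
$$

Using $\bar\zeta^{\,\omega-1}=\delta(\bar\zeta)/\omega+1/\bar\zeta_++\dots$, we expand them as

$$
H=\frac{f\,r}\omega+H^{(0)}+\omega H^{(1)}+\dots,\qquad S=\frac{f\,u}\omega+S^{(0)}+\omega S^{(1)}+\dots\tag{3.6}
$$

By eqs. (3.1) and (3.3), $\Phi$ is non-negative whenever the PDFs are.

Throughout, "leading collinear logarithms" means the DGLAP series (3.4). We do not include the colour-suppressed Glauber effects which violate strict collinear factorization. In pure QCD cross sections they start at three loops [19], so they do not affect the orders $\alpha_s^3$ and $\alpha_s^4$ examined below.

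**Azimuthal correlations.** The harmonics $n\neq0$ have no leading collinear logarithms. At leading power, the direction of jet 2 can reach the hard scattering only through the linear polarization of a gluon. This requires the interference of two massless $2\to2$ tree amplitudes which differ by a single helicity, and one of the two always vanishes.

Now integrate over $k_2>k_{\min}$ at fixed $x_1$, $x_2$ and $k_1$, with $\alpha_s\ln(k_1/k_{\min})$ of order one. The region $k_2\sim k_1$ gives the Born term up to $O(\alpha_s)$, and this term is the same for all $n$. Hence, for $n\ge1$,

$$
\langle\cos n\varphi\rangle=\frac{\Phi_B}{\Phi_B+\int_{\ln k^2_{\min}}^{t_1}dt_2\,\bar\alpha(t_2)\,\Phi}+O(\alpha_s).\tag{3.7}
$$

The Born term is obtained by inserting $\delta(x_2-\zeta z)$ in eq. (3.1):

$$
\Phi_B=e^{-\eta}\sum_{a,c}h_{ac}(\zeta)\,f_a\Big(\frac{x_1}\zeta,t_1\Big)f_c\Big(\frac{x_2}\zeta,t_1\Big),\qquad \zeta=\frac1{1+e^{-\eta}}.
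$$

The leading collinear logarithms thus affect each $\langle\cos n\varphi\rangle$ but cancel in their ratios. This agrees with the motivation given for these ratios in ref. [8].

**Poles of the NLL ingredients.** For $n=0$, eq. (2.4) has the known behaviour [7]

$$
\chi_0=\frac1\gamma+O(\gamma^2),\qquad \chi_1=-\frac1{2\gamma^3}+\frac{a_0-b/2}{\gamma^2}+O\Big(\frac1\gamma\Big),\tag{3.8}
$$

and symmetrically at $\gamma=1$. For $n\ne0$, the only poles in the strip $0\le{\rm Re}\,\gamma\le1$ are simple poles of $\chi_1$ at $\gamma=0,1$ when $n=2$.

The terms of the $n=0$ vertex of ref. [5] which can be singular are

$$
v=\frac f4\big[\Psi'(\gamma)-\Psi'(1-\gamma)-\chi_0^2\big]+\sum_a\frac{r_a}{2N_c}\int_x^1\frac{d\zeta}\zeta f_a\Big(\frac x\zeta\Big)\,T_a+\dots,\tag{3.9}
$$

where

$$
\begin{aligned}
T_q={}&(1+\zeta^2)\Big[N_c\frac{(1+\zeta^{2-2\gamma})\chi_0}{2\bar\zeta_+}+\Big(C_F-\frac{N_c}2\Big)\frac{\bar\zeta I_2}{\zeta^2}\Big]+\frac{1+\bar\zeta^2}\zeta\Big[N_c\frac{\bar\zeta I_1}\zeta+C_F\zeta^{2-2\gamma}\chi_0\Big],\\
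T_g={}&N_c\Big[\frac1\zeta+\frac1{\bar\zeta_+}-2+\zeta\bar\zeta\Big]\Big[(1+\zeta^{2-2\gamma})\chi_0+\frac{\bar\zeta^2I_2}{\zeta^2}\Big]+n_f(\zeta^2+\bar\zeta^2)\Big[\frac{C_F}{N_c}\chi_0+\frac{\bar\zeta I_3}\zeta\Big].
\end{aligned}
$$

The functions $I_{1,2,3}$ are given in eqs. (38)–(40) of ref. [5]. Their hypergeometric series show that $(I_1,I_2,I_3)\simeq(\zeta,\zeta^2,-\zeta^2)/\gamma$ at $\gamma=0$, and that they are regular at $\gamma=1$.

Substituting these values, the coefficient of $1/\gamma$ in $r_aT_a/(2N_c)$ is exactly $h_{ag}$ of eq. (3.2). The coefficient of $1/(1-\gamma)$ is $\sum_dr_dP_{da}(\bar\zeta)/(2N_c)$. In both, $1/\bar\zeta$ is replaced by $1/\bar\zeta_+$. Therefore

$$
v=\frac{H^{(0)}u}{\gamma}+O(1)\quad(\gamma\to0),\qquad
v=-\frac f{2(1-\gamma)^2}+\frac{rS^{(0)}}{1-\gamma}+O(1)\quad(\gamma\to1).\tag{3.10}
$$

This is also a check of eq. (3.5), as a function of $\zeta$ and for each colour structure. For $n\neq0$ the vertex is regular in the strip: the apparent poles of $I_2$ cancel in pairs, with residues proportional to $\pm\zeta^{1-\gamma+n/2}$.

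These properties do not depend on the small cone approximation or on the jet algorithm. At fixed $x$, two partons can be close in rapidity and azimuth only if the transverse momenta of the jet and of the Reggeon are comparable. A change of clustering therefore modifies $v(\tau)$ on a bounded range of $\tau$, which adds an entire function of $\gamma$.

**Failure of the usual improvement.** In phenomenological studies, eq. (2.3) is evaluated in the form

$$
F_0=\int\frac{d\gamma}{2\pi i}\,e^{(\gamma-\frac12)\rho+\omega(\gamma)Y}\,[f_1+\bar\alpha v_1(\gamma)]\,[f_2+\bar\alpha v_2(1-\gamma)],\tag{3.11}
$$

with $\omega(\gamma)=\bar\alpha\chi_0+\bar\alpha^2\chi_1+O(\bar\alpha^3)$. The collinear improvement enters only through the $O(\bar\alpha^3)$ terms.

Count $Y$, $\rho$ and $1/\gamma$ as having degree one. By eqs. (3.8) and (3.10), the terms of highest degree at order $\bar\alpha^2$ are $f_1f_2[Y^2/(2\gamma^2)-Y/\gamma^3]$. Their residue at $\gamma=0$ gives

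$$
\bar\alpha^2e^{-\rho/2}f_1f_2\Big(\frac{\rho\,\eta^2}2-\frac{\rho^3}8\Big).\tag{3.12}
$$

The true coefficient is linear in $\rho$ at fixed $\eta$, so the negative cubic term is spurious.

Changing $\mu_R$ or $\mu_F$, including the BLM choice, or multiplying $s_0$ by a constant, only affects terms of lower degree. Evaluating both vertices at $s_0=k_1k_2$ adds $f_1f_2[\rho/(8\gamma^3)-\rho^2/(16\gamma^2)]$ at the highest degree, and this has zero residue. None of these choices removes the cubic term.

## 4. Results: general configuration

We now construct a cross section for arbitrary $k_1$ and $k_2$. The idea is to identify every factor $1/\omega$ in eq. (3.4) with a Reggeon propagator, and to sum everything between two such factors into the kernel or into a vertex.

**The resummed cross section.** Choose a function $B(\omega;x,t)$ which is linear in the PDFs, analytic for ${\rm Re}\,\omega>-1$, and of the form $B=f+\omega B'+\dots$. One may take $B=f$. A choice which accounts for the longitudinal momentum lost to radiation is

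$$
B=\omega\int_x^1\frac{d\zeta}\zeta\,\bar\zeta^{\,\omega-1}f\Big(\frac x\zeta,t\Big).\tag{4.1}
$$

By eqs. (2.5) and (3.6), the following quantities have no pole at $\omega=0$:

$$
\hat H=H-\frac{B\,r}\omega,\qquad \hat S=S-\frac{B\,u}\omega,\qquad
U(t,t')=\theta(\tau)\,e^{-(1+\omega)\tau/2}\,e^{\xi(t,t')A(\omega)}.\tag{4.2}
$$

From them we form four kernels,

$$
\begin{aligned}
K_+&=\bar\alpha(t)\,r\,U(t,t')\,u,&\qquad V^h&=\bar\alpha(t)\,\hat H(t)\,U(t,t')\,u,\\
V^s&=\bar\alpha(t)\,r\,U(t,t')\,\hat S(t'),&\qquad D_{ij}&=\bar\alpha(t)\,\hat H(x_i,t)\,U(t,t')\,\hat S(x_j,t').
\end{aligned}\tag{4.3}
$$

With $\dot\chi_0=-\frac12\big[\Psi'(\gamma+\frac n2)+\Psi'(1-\gamma+\frac n2)\big]$, we also define three remainders,

$$
\begin{aligned}
\kappa_0&=\chi_0-\delta_{n0}\Big[\frac1\gamma+\frac1{1-\gamma}\Big],\\
\kappa_1&=\chi_1-\chi_0\dot\chi_0-\delta_{n0}\Big(a_0-\frac b2\Big)\Big[\frac1{\gamma^2}+\frac1{(1-\gamma)^2}\Big],\\
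w&=v+\frac f2\Psi'\Big(1-\gamma+\frac n2\Big)-B'\chi_0-\delta_{n0}\Big[\frac{H^{(0)}u-B'}\gamma+\frac{rS^{(0)}-B'}{1-\gamma}\Big].
\end{aligned}\tag{4.4}
$$

Eqs. (3.8) and (3.10), and their counterparts for $n\ne0$, show that $\kappa_0$ and $w$ are regular in the strip $0\le{\rm Re}\,\gamma\le1$. The function $\kappa_1$ has at most simple poles there, at $\gamma=0,1$.

The resummed kernel and vertex are

$$
\begin{aligned}
K&=\delta_{n0}\,(K_++K_+^T)+e^{-\omega|\tau|/2}\big[\tilde\alpha\,\kappa_0(\tau)+\tilde\alpha^2\kappa_1(\tau)\big],\\
V&=B\,\delta(\tau)+\delta_{n0}\,\big(V^h+(V^s)^T\big)+e^{-\omega|\tau|/2}\,\bar\alpha(t)\,w(\tau).
\end{aligned}\tag{4.5}
$$

In $V(t,t')$ the first argument belongs to the jet and sets the scale of the PDFs. At $\tau=0$ the remainders contain only delta functions and logarithmic plus distributions, so their products with $e^{-\omega|\tau|/2}$ are well defined. Our result is

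$$
\boxed{\;F_n=\int\frac{d\omega}{2\pi i}\,e^{\omega Y}\,\Big\langle t_1\Big|\,V_1\,\frac1{\omega-K}\,V_2^T+\delta_{n0}\,\big(D_{12}+D_{21}^T\big)\Big|t_2\Big\rangle\;}\tag{4.6}
$$

with the contour to the right of the singularities. For every admissible $B$, and to all orders in $\alpha_s$, it has the following two properties.

**(A)** For $Y\to\infty$ at fixed $k_1$ and $k_2$, it reproduces the terms $(\alpha_sY)^m$ and $\alpha_s(\alpha_sY)^m$ of eq. (2.3), for every $n$.

**(B)** For $k_1\gg k_2$ at fixed $\omega$, it reproduces the terms $\alpha_s(\alpha_s\rho)^m$ of eq. (3.4) with their exact dependence on $\omega$, and it contains no higher power of $\rho$. These terms are absent for $n\ne0$. The same holds with the two jets exchanged.

**Proof of (A).** At each order in $\alpha_s$, the only singularity of the integrand in ${\rm Re}\,\omega>-1$ is a pole at $\omega=0$. Its residue gives $F_n$ up to terms exponentially small in $Y$. The terms $D_{ij}$ have no such pole and drop out.

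Give weight one to both $\alpha_s$ and $\omega$. The leading logarithms then come from terms of weight $-1$, and the next-to-leading ones from terms of weight $0$. Commuting $\bar\alpha(t)$ or a PDF with a convolution raises the weight by one.

We first expand the kernel. Since $\bar\alpha(t)=\tilde\alpha(1-b\tilde\alpha\tau/2+\dots)$, we have, up to weight two,

$$
K_+=\theta(\tau)\,e^{-(1+\omega)\tau/2}\big[\tilde\alpha+\tilde\alpha^2(a_0-b/2)\,\tau\big].
$$

Thus $K_++K_+^T$ restores the poles subtracted from $\kappa_0$ and $\kappa_1$. The factor $e^{-\omega|\tau|/2}$ replaces $n$ by $n+\omega$ in $\chi_0$, which adds $\omega\dot\chi_0$. Up to weight two,

$$
K=\tilde\alpha\chi_0+\omega\,\tilde\alpha\dot\chi_0+\tilde\alpha^2(\chi_1-\chi_0\dot\chi_0).
$$

Set $Z=(1-\tilde\alpha\dot\chi_0)^{-1/2}$. To the same accuracy,

$$
Z(\omega-K)Z=\omega-\tilde\alpha\chi_0-\tilde\alpha^2\chi_1=\omega-\mathcal K,\qquad\text{so that}\qquad \frac1{\omega-K}=Z\,\frac1{\omega-\mathcal K}\,Z.\tag{4.7}
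$$

We next expand the vertex. At $\omega=0$ we have $\hat Hu=H^{(0)}u-B'$ and $r\hat S=rS^{(0)}-B'$. Hence $V^h+(V^s)^T$ restores the last bracket of $w$, and up to weight one

$$
V=f+\omega B'+\bar\alpha\Big[v+\frac f2\Psi'\Big(1-\gamma+\frac n2\Big)-B'\chi_0\Big].
$$

In the identity $\omega(\omega-\mathcal K)^{-1}=1+\mathcal K(\omega-\mathcal K)^{-1}$, the first term has no pole. We may therefore replace $\omega B'$ by $\bar\alpha B'\chi_0$, and $B'$ cancels. Multiplying by $Z=1+\bar\alpha\dot\chi_0/2+\dots$ gives

$$
VZ\ \to\ \mathcal V+\bar\alpha f\,\Delta,\qquad \Delta=\frac14\Big[\Psi'\Big(1-\gamma+\frac n2\Big)-\Psi'\Big(\gamma+\frac n2\Big)\Big].\tag{4.8}
$$

The kernel $\Delta$ is odd under transposition. Its contributions from the two vertices add up to $\bar\alpha f_1[\Delta,e^{Y\mathcal K}]f_2$. This is beyond NLL accuracy, because $\Delta$ commutes with the leading-order kernel at fixed coupling. What remains is eq. (2.3). ∎

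**Proof of (B).** Choose units such that $t_2=0$, and expand all couplings and PDFs around this scale. Every operator becomes a sum of terms $\alpha_s^k\,t^j\kappa(t-t')$. Let $p\geq0$ be the order of the pole of $\kappa(\gamma)$ at $\gamma=-\omega/2$, and define the deficit of the term as $\ell=k-j-p$.

At large $\rho$, a term with $p\ge1$ behaves as $\alpha_s^k\rho^{k-1-\ell}e^{-(1+\omega)\rho/2}$. A term with $p=0$ is suppressed by a further power of $k_2/k_1$. The leading collinear logarithms are therefore the terms with $\ell=0$.

The deficit of a product is at least the sum of the deficits. To see this, write the factor $t'^{\,j'}$ of the second operator as $(t-\tau)^{j'}$. Each power of $\tau$ takes the place of one power of $t$ and raises the order of the pole by at most one. The orders of the poles then add under convolution.

The deficits of the building blocks are as follows.

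- $B$, $K_+$, $V^h$, $V^s$ and $D_{12}$ have $\ell\ge0$, by their definitions.
- $K_+^T$, $(V^h)^T$, $(V^s)^T$ and $D_{21}^T$ are supported at $\tau<0$. They have $p=0$ and an overall factor $\alpha_s$, so $\ell\ge1$.
- The terms containing $\kappa_0$ or $w$, and their transposes, also have $p=0$ and an overall factor $\alpha_s$, so $\ell\geq1$.
- The term containing $\kappa_1$ starts at order $\alpha_s^2$ with $p\le1$, so $\ell\geq1$.

No negative deficit occurs, which excludes higher powers of $\rho$. For $n\ne0$ the only terms with $\ell=0$ are proportional to $\delta(\rho)$. For $n=0$ all such terms are contained in

$$
(B_1+V_1^h)\,G\,(B_2+V_2^s)+D_{12},\qquad G=(\omega-K_+)^{-1}.
$$

This expression can be evaluated exactly. Let $\mathcal E$ be the kernel obtained from $U$ by replacing $A$ with $\mathcal P$. Eq. (2.5) gives the Dyson equation $\mathcal E=U+Uu\,(\bar\alpha/\omega)\,r\mathcal E$, whose solution is $\mathcal E=U+Uu\,G\,\bar\alpha rU$. Inserting $H=\hat H+Br/\omega$ and $S=\hat S+Bu/\omega$, we find

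$$
\bar\alpha H_1\mathcal ES_2=D_{12}+\frac{B_1V_2^s+V_1^hB_2}\omega+\frac{B_1K_+B_2}{\omega^2}+\Big(V_1^h+\frac{B_1K_+}\omega\Big)G\Big(V_2^s+\frac{K_+B_2}\omega\Big).
$$

Using $1+K_+G=1+GK_+=\omega G$, this becomes

$$
(B_1+V_1^h)\,G\,(B_2+V_2^s)+D_{12}=\frac{B_1B_2}\omega+\bar\alpha\,H_1\,\mathcal E\,S_2.\tag{4.9}
$$

The first term on the right is proportional to $\delta(\rho)$. The second, multiplied by $e^{\omega Y}$, equals $\bar\alpha(t_1)e^{-\rho/2}e^{\omega\eta}H_1e^{\xi\mathcal P}S_2$, which is the integrand of eq. (3.4). Finally, $K=K^T$, so eq. (4.6) is symmetric under exchange of the jets. ∎

**Terms beyond NLL accuracy.** Property (B) fixes the leading collinear part of every subleading BFKL order. To extract it, take $B=f$. The algebra leading to eq. (4.9), applied to the Laplace transform in $\xi$, gives at large $\eta$

$$
\Phi=\oint\frac{d\lambda}{2\pi i}\,e^{\lambda\xi}\ \mathop{\rm Res}_{\omega}\;e^{\omega\eta}\,\frac{(f_1+\hat H_1Ru)(f_2+rR\hat S_2)}{\omega-rRu},\qquad R=\frac1{\lambda-A(\omega)},
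$$

understood as a series in $1/\lambda$. The pole lies at

$$
\omega=\frac1\lambda+\frac{a_0}{\lambda^2}+\frac{a_1+a_2}{\lambda^3}+\dots,\qquad a_2=rA(0)^2u.
$$

Including the Jacobian $1+a_1/\lambda^2+\dots$, the coefficient of $e^{\omega\eta}$ at this pole is $f_1f_2+c_1/\lambda+c_2/\lambda^2+\dots$, where

$$
\begin{aligned}
c_1&=f_2\,H_1^{(0)}u+f_1\,rS_2^{(0)},\\
c_2&=(H_1^{(0)}u)(rS_2^{(0)})+f_2\big[H_1^{(1)}+H_1^{(0)}A(0)\big]u+f_1\,r\big[S_2^{(1)}+A(0)S_2^{(0)}\big]+a_1f_1f_2 .
\end{aligned}\tag{4.10}
$$

The $\lambda$ integrals are modified Bessel functions,

$$
\mathcal J_p=\oint\frac{d\lambda}{2\pi i}\frac{e^{\lambda\xi+\eta/\lambda}}{\lambda^p}=\Big(\frac\xi\eta\Big)^{\frac{p-1}2}{\rm I}_{p-1}\big(2\sqrt{\xi\eta}\big),
$$

and we obtain

$$
\begin{aligned}
\Phi={}&f_1f_2\,\mathcal J_0+\big[c_1\mathcal J_1+a_0f_1f_2\,\eta\mathcal J_2\big]\\
&+\Big[c_2\mathcal J_2+\big(a_0c_1+(a_1+a_2)f_1f_2\big)\eta\mathcal J_3+\tfrac12a_0^2f_1f_2\,\eta^2\mathcal J_4\Big]+\dots
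\end{aligned}\tag{4.11}
$$

The first line is the collinear limit of the NLL result. The second line is the leading collinear part of the next-to-next-to-leading (NNLL) series, to all orders in $\alpha_s$. In particular, the term linear in $\xi$ is

$$
\xi\,\Big[\tfrac12f_1f_2\,\eta^2+(c_1+a_0f_1f_2)\,\eta+c_2\Big].
$$

Unlike eq. (3.12), it has no cubic term. The constant $c_2$ provides a check for a future calculation of the two-loop jet vertex.

**Scale dependence and sign.** Multiplying $B$ by $e^{\omega\delta}$, with $\delta$ constant, plays the role of a change of $s_0$. Properties (A) and (B) hold for any $B$, so the residual dependence on this scale is subleading in both expansions at once.

Steep PDFs illustrate how the resummation affects the sign. Take $f_a(x_i/\zeta)\simeq f_a(x_i)e^{-N_i\bar\zeta}$ with $N_i\gg1$. Then $H_1S_2\simeq f_1f_2\,\Gamma(\omega)^2(N_1N_2)^{-\omega}$, and the lowest order of eq. (3.4) is

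$$
\Phi\simeq2f_1f_2\,{\rm K}_0\big(2\sqrt{N_1N_2}\,e^{-\eta/2}\big)>0.
$$

The NLL calculation keeps only its asymptote $f_1f_2(\eta-\ln N_1N_2-2\gamma_E)$. This is negative for $Y<\ln(N_1N_2k_1/k_2)+2\gamma_E$.

## 5. Conclusions

We have extended the collinear improvement of Mueller-Navelet jet production from the Green's function to the whole cross section. Eq. (4.6) retains the NLL accuracy of ref. [6] for all harmonics. It adds the leading DGLAP series in both collinear limits, at all subleading orders in $Y$ and including power corrections in $e^{-\eta}$. In these limits its leading term is non-negative, whereas the usual formula contains the spurious negative term (3.12). We also obtained the leading collinear part of the NNLL series, eq. (4.11), and the azimuthal correlations for strongly asymmetric cuts, eq. (3.7).

The gain in accuracy concerns $F_0$, the common denominator of the correlations $\langle\cos n\varphi\rangle$ which were found to be unstable in ref. [6]. The other harmonics remain at NLL accuracy. Terms which are subleading in both expansions are not controlled, and the Sudakov and threshold resummations of refs. [11–13] are not included.

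We have not evaluated eq. (4.6) numerically, so we make no claim about its agreement with data or about the size of its scale uncertainty. Such an evaluation needs an infrared prescription for the coupling, but no perturbative input beyond that used here.
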